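\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[UKenglish]{babel}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\setlist[itemize]{label=$\triangleright$,leftmargin=15pt}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hcp}{\mathbb H_{\sf cp}}
\newcommand{\Hpc}{\mathbb H_{\sf pc}}
\newcommand{\Mfin}{\mathcal M_{<\infty}}
\newcommand{\cI}{\textup{\textsf{(I)}}}
\newcommand{\cD}{\textup{\textsf{(D)}}}
\newcommand{\cHS}{\textup{\textsf{(HS)}}}
\newcommand{\w}{\mathfrak w}
\newcommand{\dd}{\,\mathrm d}
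\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{flushleft}
{\Large\bf Continuation of canonical systems\\[0.5ex] across a singularity}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
Consider a canonical system that is in limit point case on both sides of an inner point. We determine exactly when its fundamental solution can be continued across this point as an entire function of the spectral parameter. In all such cases we construct regularised boundary values and obtain every continuation from a factorisation formula. This extends a theorem of M.~Langer and H.~Woracek to its largest possible range. We also single out the continuations with finitely many negative squares, and show that the recursively defined index $\Delta(H)$ of the indefinite theory is determined by one integral of the diagonal entries of $H$.

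\medskip\noindent\textbf{AMS MSC 2020:} 34B20, 47B50, 30D15}

\section{Introduction}

We study the canonical system
\begin{equation}\label{cs}
 y'(t)=zJH(t)y(t),\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
 H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix},
\end{equation}
whose Hamiltonian $H$ is real, positive semi-definite, locally integrable and a.e.\ non-zero, together with its transposed matrix form
\begin{equation}\label{mat}
 \frac{\partial}{\partial t}W(t,z)J=zW(t,z)H(t).
\end{equation}
Call an entire function real if it is real on $\R$. Let $\mathcal M$ be the group of real entire $2\times2$-matrix functions $M$ with $M(0)=I$ and $\det M=1$. The subsets $\mathcal M_0$ and $\Mfin$ consist of those $M$ for which the kernel
\begin{equation}\label{ker}
 \frac{M(z)JM(w)^*-J}{z-\overline w}
\end{equation}
has no negative squares, or finitely many, respectively. Monodromy matrices of integrable Hamiltonians lie in $\mathcal M_0$. Kaltenb\"ack and Woracek \cite{KW} showed that $\Mfin$ is reached by admitting inner points at which $H$ is not integrable and attaching finitely many parameters to them.

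Suppose that $H$ lives on $[s_-,\sigma)\cup(\sigma,s_+]$ and has such a singularity at $\sigma$, and set
\[
 m_1(t):=\Big|\int_t^\sigma h_1\Big|,\qquad m_2(t):=\Big|\int_{s_\pm}^t h_2\Big|,
\]
where $s_\pm$ is the endpoint on the same side of $\sigma$ as $t$. The indefinite theory requires three conditions: \cI\ $\int h_1<\infty$; \cHS\ $\int m_2h_1<\infty$; and finiteness of a recursively defined number $\Delta(H)$. Under these conditions Langer and Woracek \cite[Theorem~4.12]{LW} derived from the Pontryagin space model that, to the right of $\sigma$, the fundamental solution of the indefinite system is
\begin{equation}\label{LWf}
 U^-(z)\begin{pmatrix}1&0\\p(z)&1\end{pmatrix}U^+(z)^{-1}W_+(t,z).
\end{equation}
Here $W_+$ is an invertible solution of \eqref{mat}, the matrices $U^\pm$ consist of regularised boundary values at $\sigma$, and the polynomial $p$ collects the parameters.

The aim of this paper is to treat the same problem with no assumption on the behaviour of $H$ at the singularity. We only ask of a continuation that it takes values in $\mathcal M$ and that a solution which is square integrable on one side of $\sigma$ remains so on the other side. Our main result, Theorem~\ref{main}, says the following.
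\begin{itemize}
\item A continuation exists if and only if, after a rotation, \cI\ holds and $m_1m_2\to0$ at $\sigma$.
\item In this case regularised boundary values exist, and the continuations are exactly the products \eqref{LWf} with the middle factor replaced by $\bigl(\begin{smallmatrix}e^g&0\\p&e^{-g}\end{smallmatrix}\bigr)$, where $g$ and $p$ are real entire functions vanishing at $0$.
\item A continuation in $\Mfin$ exists if and only if $\int(m_1m_2)^nh_2<\infty$ for some $n$, and every such continuation has the form \eqref{LWf}.
\end{itemize}
The boundary values are constructed by quadratures in Theorem~\ref{reg}. Their counterterms are polynomials in $z$, and the order of growth of their degrees cannot be improved (Corollary~\ref{deg}). The other ingredient is Theorem~\ref{delta}, by which
\begin{equation}\label{Dform}
 \Delta(H)=\inf\Big\{n\ge1\ \Big|\ \int(m_1m_2)^nh_2<\infty\Big\}.
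\end{equation}
Thus $\Delta(H)$ does not depend on $h_3$. Moreover, \cHS\ turns out to follow from the other two conditions.

Let us place these results in the literature. The property by which we define continuations is the existence of an intermediate Weyl coefficient, which was discovered for chains in $\Mfin$ in \cite[Part~III]{KW}. The functions occurring there as intermediate Weyl coefficients are described through their poles and residues in \cite{LW02,Wo}. Regularised boundary values for $\Delta(H)<\infty$ go back to \cite{LW13,LW15}. For diagonal $H$ a recursive test for $\Delta(H)$ is given in \cite{WW}, and Kotani \cite{Ko} relates power growth of the spectral function of a string to integrals akin to those in \eqref{Dform}. For general $H$ the lack of a usable criterion is pointed out in \cite[\S2.1]{LW15}. The condition $m_1m_2\to0$ is the discreteness criterion of Romanov and Woracek \cite{RW}, from whom we also borrow a dyadic decomposition. For Schr\"odinger and Sturm--Liouville equations it is known that discreteness is equivalent to the existence of an entire fundamental system adapted to the singular endpoint, which is unique up to a triangular factor \cite{GZ,KST}. Such systems are studied further in \cite{PS,FPS} for resolvents in the trace class and in Schatten classes.

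Two comments on the scope are in order.
\begin{itemize}
\item We treat one singularity; finitely many are handled by multiplying matrices.
\item The Pontryagin space model is not used in the proof of Theorem~\ref{main}. It enters, through \cite{LW}, only in Corollary~\ref{ident}. We do not construct an operator model for continuations outside $\Mfin$.
\end{itemize}

\section{Reminder about Weyl theory and classes of functions}

\subsection{The Weyl coefficient}\label{weyl}

Let $\Hcp(a,\sigma)$ be the set of Hamiltonians on $(a,\sigma)$ that are integrable at $a$ but not at $\sigma$, and let $\Hpc$ be defined with the roles of the endpoints exchanged. We write $e_1,e_2$ for the standard basis of $\C^2$, and
\[
 |f|_H:=(f^*Hf)^{1/2},\qquad [f,g]:=g^TJf=f_1g_2-f_2g_1,\qquad
 M\star\tau:=\frac{M_{11}\tau+M_{12}}{M_{21}\tau+M_{22}}.
\]
By $L^2(H)$ we mean the Hilbert space of all measurable $f$ with $|f|_H\in L^2$, modulo null functions. The additional condition on indivisible intervals imposed in \cite{LW} holds automatically whenever $f'=JHu$ for some $u$, so it plays no role here. Green's identity reads
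\begin{equation}\label{green}
 [f,g]'=v^THf-g^THu\qquad\text{if }f'=JHu,\ g'=JHv .
\end{equation}

Let $H\in\Hcp(a,\sigma)$, let $W=(w_{ij})$ solve \eqref{mat} with $W(a,z)=I$, and let $y^i:=W^Te_i$; these are solutions of \eqref{cs}. Denote the Nevanlinna class by $\mathcal N_0$. The following facts are classical; see, e.g.\ \cite{Re}.
\begin{itemize}
\item $W(x,\cdot)$ belongs to $\mathcal M_0$ and is of exponential type. The zeros of $w_{22}(x,\cdot)$ are real and simple, $w_{12}/w_{22}$ and $-w_{21}/w_{22}$ belong to $\mathcal N_0$, and
\begin{equation}\label{norm}
 \IM z\int_a^x|y^2(t,z)|_H^2\dd t=|w_{22}(x,z)|^2\,\IM\Big(-\frac{w_{21}(x,z)}{w_{22}(x,z)}\Big).
\end{equation}
\item The Weyl coefficient $q_H:=\lim_{x\to\sigma}W(x,\cdot)\star0\in\mathcal N_0\cup\{\infty\}$ exists on $\C\setminus\R$, and $q_H=\infty$ only if $h_2=0$ a.e. For non-real $z$ the solutions in $L^2(H)$ are the multiples of $y^1-q_Hy^2$ (of $y^2$ if $q_H=\infty$), and $\|y^1-q_Hy^2\|^2=\IM q_H(z)/\IM z$. For $u\in L^2(H)$ the equation $f'=JH(zf+u)$ has a solution in $L^2(H)$.
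\item (de~Branges) Every $H\in\Hcp$ can be reparameterised to $[0,\infty)$ so that $\tr H=1$. For such Hamiltonians, with locally uniform convergence of the primitives, $H\mapsto q_H$ is a homeomorphism onto $\mathcal N_0\cup\{\infty\}$. If $q_H$ is rational, then $H$ is piecewise constant of rank one with finitely many pieces, and $W(x,\cdot)$ is a polynomial.
\end{itemize}

\subsection{The conditions \cI\ and \cD\ and the number $\Delta(H)$}

\begin{definition}
Let $H\in\Hcp(a,\sigma)$. We say that $H$ satisfies \cI\ if $\int_a^\sigma h_1<\infty$. In this case we set
\[
 m_1(t):=\int_t^\sigma h_1,\qquad m_2(t):=\int_a^th_2,\qquad m(t):=1+m_2(t),
\]
and note that $m_2(t)\to\infty$ as $t\to\sigma$. We say that $H$ satisfies \cD\ if $m_1(t)m_2(t)\to0$ as $t\to\sigma$, and \cHS\ if $\int_a^\sigma m_2h_1<\infty$.

Further, $\Delta(H)\in\{1,2,\dots,\infty\}$ is the infimum of all $n$ for which there are locally absolutely continuous functions $v_0,\dots,v_n$ on $[a,\sigma)$ with
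\begin{equation}\label{chain}
 v_0=e_2,\qquad v_j'=JHv_{j-1}\quad(1\le j\le n),\qquad v_n\in L^2(H).
\end{equation}
\end{definition}

This is the number from \cite[Definition~2.14]{LW}, except that we do not presuppose \cHS. By \cite[Theorem~1.1]{RW}, a Hamiltonian with \cI\ satisfies \cD\ if and only if its spectrum is discrete, that is, if and only if $q_H$ is meromorphic in $\C$.

\begin{lemma}\label{mero}
If $H\in\Hcp(a,\sigma)$ and $q_H$ is meromorphic in $\C$ with $q_H(0)=0$, then $H$ satisfies \cI\ and \cD.
\end{lemma}
\begin{proof}
As $z\to0$ along $i\R$, the function $y^1-q_Hy^2$ tends pointwise to $e_1$, and its squared norm tends to $q_H'(0)$. Fatou's lemma gives \cI, and the criterion just quoted gives \cD.
\end{proof}

\begin{remark}\label{mirror}
Let $H\in\Hpc(\sigma,b)$ and let $W$ solve \eqref{mat} with $W(b,z)=I$. With $S:=\diag(1,-1)$, the mirror image $\tilde H(t):=SH(-t)S$ belongs to $\Hcp(-b,-\sigma)$ and has the fundamental solution $SW(-t,z)S$. We transfer all notions from $\tilde H$ to $H$. In particular $q_H:=q_{\tilde H}$, so that $\lim_{x\to\sigma}W(x,\cdot)\star0=-q_H$.
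\end{remark}

\subsection{Three classes of functions}\label{classes}

\begin{itemize}
\item Let $\mathcal C$ be the set of real entire functions of bounded type in the upper half-plane. By theorems of Krein and Cartwright (see \cite{Le}), every $F\in\mathcal C\setminus\{0\}$ is of exponential type and
\[
 F(z)=cz^k\lim_{\varrho\to\infty}\prod_{0<|\nu|\le\varrho}\Big(1-\frac z\nu\Big),
\]
where $\nu$ runs through the zeros; the principal value of $\sum1/\nu$ exists as well. In particular, zero-free functions in $\mathcal C$ are constant.
\item A generalised Nevanlinna function is a symmetric meromorphic function $f$ on $\C\setminus\R$ for which $(f(z)-\overline{f(w)})/(z-\overline w)$ has finitely many negative squares. By \cite{DLLS}, $f(z)=\rho(z)\overline{\rho(\overline z)}f_0(z)$ with $\rho$ rational and $f_0\in\mathcal N_0$. So $f$ is of bounded type. If $f$ is meromorphic in $\C$, then all but finitely many of its poles are real and simple and have negative residue.
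\item If $M\in\Mfin$, then $M\star\tau$ for $\tau\in\R\cup\{\infty\}$ and $M_{22}/M_{21}$ are generalised Nevanlinna functions or identically $\infty$, because their kernels are compressions of \eqref{ker}. The number of negative squares of \eqref{ker} is subadditive under products and lower semi-continuous under locally uniform limits. For $\bigl(\begin{smallmatrix}1&0\\P&1\end{smallmatrix}\bigr)$ with a real polynomial $P$ it is at most $\deg P$.
\end{itemize}
We frequently use the following consequence of the maximum principle: entire functions that converge locally uniformly off a closed discrete set converge locally uniformly on $\C$.

\section{Boundary values at a singularity}

\begin{definition}
Let $H\in\Hcp(a,\sigma)$ or $H\in\Hpc(\sigma,b)$. A \emph{regulariser} for $H$ is a pair $(A,Q)$ of families of real entire functions $A(x,\cdot)$, $Q(x,\cdot)$ that vanish at $0$, such that
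\[
 U(z):=\lim_{x\to\sigma}W(x,z)L(x,z),\qquad\text{where }
 L:=\begin{pmatrix}1&0\\Q&1\end{pmatrix}\begin{pmatrix}e^{A}&0\\0&e^{-A}\end{pmatrix},
\]
exists locally uniformly on $\C$. The \emph{regularised boundary value} of a solution $f$ of \eqref{cs} is then
\[
 \Gamma(z)f:=\lim_{x\to\sigma}L(x,z)^Tf(x)
 =\lim_{x\to\sigma}\begin{pmatrix}e^{A(x,z)}\big(f_1(x)+Q(x,z)f_2(x)\big)\\[0.5ex] e^{-A(x,z)}f_2(x)\end{pmatrix}.
\]
\end{definition}

Clearly $U\in\mathcal M$, so $\Gamma(z)$ maps the solution space bijectively onto $\C^2$. Since $L\star0=0$, we have $U\star0=\lim_{x\to\sigma}W(x,\cdot)\star0$. Passing to the mirror image turns $(A,Q)$ into $(A,-Q)$ and $U$ into $SUS$. It is therefore enough to consider $\Hcp$.

\begin{theorem}\label{reg}
A Hamiltonian $H\in\Hcp(a,\sigma)$ has a regulariser if and only if it satisfies \cI\ and \cD. In this case \eqref{AQ} below defines a regulariser for which $A(x,\cdot)$ and $Q(x,\cdot)$ are polynomials of degree at most $1+\log m(x)$.
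\end{theorem}

For the construction assume \cI\ and \cD, and set
\[
 \varepsilon(t):=\sup_{s\ge t}\sqrt{m_1(s)m(s)},\qquad \mathbb D_t:=\{z\in\C\mid 8\varepsilon(t)|z|<1\}.
\]
The discs $\mathbb D_t$ increase and exhaust $\C$. We first solve the Riccati equation for $y_2/y_1$, starting from the singularity.

\begin{lemma}\label{ric}
There is a continuous function $r(t,z)$, $z\in\mathbb D_t$, analytic in $z$ and real for real $z$, such that $|r(t,z)|\le2|z|m_1(t)$ and
\begin{equation}\label{riceq}
 r(t,z)=-z\int_t^\sigma\big(h_1+2h_3r+h_2r^2\big).
\end{equation}
For $s\le x$ and $z\in\mathbb D_s$ we have
\begin{equation}\label{logb}
 \int_s^x|z(h_3+h_2r)|\le\frac14\Big(1+\log\frac{m(x)}{m(s)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Fubini's theorem gives $\int_t^\sigma h_2m_1^2\le2\int_t^\sigma h_1m_1m_2\le2\varepsilon(t)^2m_1(t)$. Since $h_3^2\le h_1h_2$, it follows that $\int_t^\sigma|h_3|m_1\le\sqrt2\,\varepsilon(t)m_1(t)$. Fix $s$ and $z\in\mathbb D_s$, and put $\eta:=|z|\varepsilon(s)<\frac18$. Consider the continuous functions on $[s,\sigma)$ with $|r|\le2|z|m_1$, with the supremum metric weighted by $1/m_1$. The right-hand side of \eqref{riceq} maps this set into itself since $1+4\sqrt2\eta+8\eta^2<2$, and its Lipschitz constant is at most $2\sqrt2\eta+8\eta^2<\frac12$. Hence the Picard iterates starting from $0$ converge to a function with the stated properties.

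If $s\le s'\le s''$ and $m(s'')\le e\,m(s')$, then $\int_{s'}^{s''}h_2\le2m(s')$. So the integral in \eqref{logb}, taken over $[s',s'']$, is at most $\sqrt2\eta+4\eta^2<\frac14$. The interval $[s,x]$ is covered by at most $1+\log(m(x)/m(s))$ such intervals.
\end{proof}

Let $T_N$ denote the Taylor polynomial at $z=0$ of degree at most $N$, and set $N(t):=1+\lfloor\log m(t)\rfloor$. Call a family $F(t,\cdot)$ \emph{moderate} if, on every fixed disc, it is analytic for $t$ close to $\sigma$ and uniformly $O(m(t))$. Cauchy's estimates on $|z|\le e^{k+1}\varrho$ show that then
\begin{equation}\label{rem}
 \sup_{|z|\le\varrho}\big|F(t,z)-T_{N(t)}F(t,z)\big|=O\big(m(t)^{-k}\big)\qquad\text{for all }k,\varrho>0 .
\end{equation}
If, in addition, $F$ is continuous and $F(t,\cdot)$ is analytic on $\mathbb D_t$ for all $t$, we define
\[
 \mathcal P[F](x,z):=\int_a^xh_2(t)\,T_{N(t)}F(t,z)\dd t-\int_x^\sigma h_2(t)\big(F-T_{N(t)}F\big)(t,z)\dd t,\qquad z\in\mathbb D_x .
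\]
This is a primitive of $h_2F$. By \eqref{rem} and $m'=h_2$, the second integral converges and tends to $0$ locally uniformly as $x\to\sigma$. Now set
\[
 \varphi:=\exp\Big(-z\int_a^xh_3-\mathcal P[zr]\Big).
\]
Then $\varphi'=-z(h_3+h_2r)\varphi$, and \eqref{logb} yields
\begin{equation}\label{phib}
 \Big|\frac{\varphi(x,z)}{\varphi(s,z)}\Big|^{\pm2}\le2\Big(\frac{m(x)}{m(s)}\Big)^{1/2},\qquad s\le x,\ z\in\mathbb D_s .
\end{equation}
In particular $z\varphi^{-2}$ is moderate. We put $\xi:=\mathcal P[z\varphi^{-2}]$ and
\begin{equation}\label{AQ}
 A(x,z):=\int_a^x\Big(zh_3(t)+h_2(t)T_{N(t)}[zr(t,z)]\Big)\dd t,\qquad
 Q(x,z):=T_{N(x)}\Big[\frac{\xi\varphi^2}{1-\xi\varphi^2r}\Big].
\end{equation}
The Taylor coefficients of $r$ are determined recursively by \eqref{riceq}. So every coefficient of $A$ and $Q$ is obtained from $H$ by finitely many integrations.

\begin{proof}[Proof of Theorem~\ref{reg}]
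If a regulariser exists, then $q_H=U\star0$, and Lemma~\ref{mero} applies.

Conversely, assume \cI\ and \cD. Differentiation shows that
\[
 \phi:=\varphi\binom1r,\qquad\theta:=\frac1\varphi\, e_2-\xi\phi
\]
are solutions of \eqref{cs} with $[\phi,\theta]=1$. Fix a closed disc and $s$ such that $\mathbb D_s$ contains it. All estimates below are uniform on this disc as $x\to\sigma$. By \eqref{phib},
\[
 |\xi\varphi^2|(x)\le|\xi(s)|\,|\varphi(x)|^2+2|z|\int_s^xh_2(t)\Big(\frac{m(x)}{m(t)}\Big)^{1/2}\dd t=O(m(x)).
\]
Hence $\xi\varphi^2r=O(mm_1)\to0$, and $-\theta_1/\theta_2=\xi\varphi^2/(1-\xi\varphi^2r)$ is moderate. By \eqref{rem} we have $Q=O(m)$ and $Q+\theta_1/\theta_2=O(m^{-1})$. Moreover $e^A\varphi\to1$ and $\varphi^{\pm2}=O(m^{1/2})$. Therefore
\begin{align*}
 e^A(\phi_1+Q\phi_2)&=e^A\varphi\,(1+Qr)\to1,& e^{-A}\phi_2&=O(m^{1/2}m_1)\to0,\\
 e^A(\theta_1+Q\theta_2)&=O(m^{1/2}m^{-1})\to0,& e^{-A}\theta_2&=\frac{1-\xi\varphi^2r}{e^A\varphi}\to1 .
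\end{align*}
Finally, $y^i=[y^i,\theta]\phi+[\phi,y^i]\theta$, with coefficients that are analytic in $z$ and independent of $x$. Thus $WL$ converges uniformly on the disc.
\end{proof}

\begin{remark}\label{w22}
The proof shows that $\varphi w_{22}\to U_{22}$. Hence $w_{22}(x,z)^{-2}=O(m(x)^{1/2})$ uniformly in some neighbourhood of $z=0$.
\end{remark}

\section{Singularities with finite $\Delta(H)$}

Throughout this section $H\in\Hcp(a,\sigma)$ satisfies \cI.

\subsection{A formula for $\Delta(H)$}

For entire functions $B,D$ without common zeros, where the zeros of $D$ are real, simple and different from $0$, we write
\[
 \Sigma_n(B,D):=\sum_{D(\lambda)=0}\frac1{\lambda^{2n+2}\,|B(\lambda)D'(\lambda)|}.
\]

\begin{theorem}\label{delta}
For $n\ge1$ the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are functions $v_0,\dots,v_n$ with \eqref{chain}.
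\item $q_H=B/D$, where $B,D\in\mathcal C$ have no common zeros, $B(0)=0$ and $\Sigma_n(B,D)<\infty$.
\item $\int_a^\sigma(m_1m_2)^nh_2<\infty$.
\end{enumerate}
They imply \cD\ and \cHS. In particular, \eqref{Dform} holds.
\end{theorem}

Conditions of type (b) appear in \cite{LW02,Wo}; the new points are (c) and the absence of \cHS. The proof uses the Green operator
\[
 (Gf)(t):=-\begin{pmatrix}\int_a^t(Hf)_2\\[0.5ex]\int_t^\sigma(Hf)_1\end{pmatrix},\qquad (Gf)'=JHf .
\]
Let $G_x$ be given by the same formula on $[a,x]$, with $x$ in place of $\sigma$. It is a self-adjoint Hilbert--Schmidt operator. In expressions involving $G_x$ all functions, including $e_1$ and $e_2$, are restricted to $[a,x]$ and extended by zero. If $w_{22}(x,z)\ne0$, then $(1-zG_x)^{-1}e_i$ is the solution $f$ of \eqref{cs} with $(f_1(a),f_2(x))^T=e_i$. Evaluating its other two boundary components we obtain, with $w_{ij}=w_{ij}(x,z)$,
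\begin{equation}\label{res}
\begin{gathered}
 \frac{w_{12}}{w_{22}}=z\big((1-zG_x)^{-1}e_1,e_1\big),\qquad
 -\frac{w_{21}}{w_{22}}=z\big((1-zG_x)^{-1}e_2,e_2\big),\\
 \frac1{w_{22}}=1-z\big((1-zG_x)^{-1}e_2,e_1\big).
\end{gathered}
\end{equation}
For $k\in\mathbb Z$ choose $t_k$ with $m_2(t_k)=2^k$, and set $I_k:=[t_k,t_{k+1})$ and $\beta_k:=(2^km_1(t_k))^{1/2}$. Then
\begin{equation}\label{dy}
 \int_{I_k}h_2=2^k,\qquad\int_{I_k}h_1\le2^{-k}\beta_k^2,\qquad
 \tfrac12\beta_{k+1}^2\le m_1m_2\le2\beta_k^2\ \text{ on }I_k .
\end{equation}
So \cD\ means that $\beta_k\to0$ as $k\to\infty$, and (c) means that $\sum2^k\beta_k^{2n}<\infty$. We need an upper and a lower estimate.

\begin{lemma}\label{upper}
\begin{enumerate}
\item If \cD\ holds, then $G$ is compact and self-adjoint in $L^2(H)$, and $\|G-G_x\|\to0$ as $x\to\sigma$.
\item If \textup{(c)} holds, then so do \cD\ and \cHS. The functions $\w_0:=e_2$, $\w_{j+1}:=G\w_j$ are well defined, $\w_j\in L^2(H)$ for $j\ge n$, and, as $x\to\sigma$,
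\[
 G_x^ne_2\to\w_n\ \text{ in }L^2(H),\qquad (G_x^je_2,e_1)\to-\w_{j+1}(a)_2\quad(0\le j<n).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{ptw}
 |(Hf)_i|\le\sqrt{h_i}\,|f|_H,\qquad|f|_H\le\sqrt{h_1}\,|f_1|+\sqrt{h_2}\,|f_2| .
\end{equation}
Hence $|Gf|_H$ and $|G_xf|_H$ are bounded by $\mathcal G|f|_H$, where
\[
 (\mathcal Gu)(t):=\sqrt{h_1(t)}\int_a^t\sqrt{h_2}\,u+\sqrt{h_2(t)}\int_t^\sigma\sqrt{h_1}\,u .
\]
The kernel of $\mathcal G$ vanishes unless both variables lie in $\bigcup I_k$. With $\|u\|_k:=\|u\|_{L^2(I_k)}$ we get from \eqref{dy} that
\begin{equation}\label{conv}
 \|\mathcal Gu\|_k\le\beta_k\sum_{i\le k}2^{(i-k)/2}\|u\|_i+\sum_{i\ge k}2^{(k-i)/2}\beta_i\|u\|_i .
\end{equation}
By Young's inequality $\|G\|\le C\sup_i\beta_i$, and likewise $\|G-G_x\|\le C\sup_{i\ge k}\beta_i$ for $x\ge t_k$. This proves (i).

Assume (c), so that $b_k:=2^{k/(2n)}\beta_k$ is in $\ell^{2n}$. Then \cD\ holds, and $\int m_2h_1=\int m_1h_2\le m_1(a)+\sum_{k\ge0}\beta_k^2<\infty$. For $0\le j\le n$ set
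\[
 u_j:=\mathcal G^j\sqrt{h_2},\qquad\gamma_j:=\frac12-\frac j{2n},\qquad d^j_k:=2^{-\gamma_jk}\|u_j\|_k .
\]
Then $d^0_k=1$, and \eqref{conv} gives
\[
 d^{j+1}_k\le b_k\sum_{i\le k}2^{-(k-i)(\frac12+\gamma_j)}d^j_i+\sum_{i\ge k}2^{-(i-k)(\frac12-\gamma_{j+1})}b_id^j_i .
\]
By induction, the inequalities of H\"older and Young yield $d^j\in\ell^{2n/j}$. In particular $u_n\in L^2$. For $j<n$ the function $u_j$ is square integrable near $a$ because $\gamma_j>0$, and $\sqrt{h_1}\,u_j\in L^1(a,\sigma)$ by \eqref{dy}. So the integrals defining $\w_1,\dots,\w_n$ converge absolutely, and $|\w_j|_H\le u_j$, $|G_x^je_2|_H\le u_j$. Dominated convergence shows inductively that $G_x^je_2\to\w_j$ pointwise, and then gives the asserted limits. For $j>n$ use (i).
\end{proof}

\begin{lemma}\label{lower}
For $n\ge1$ there is a constant $C_n$, independent of $H$ and $x\in(a,\sigma)$, such that
\[
 \int_a^x\Big(m_2(t)\int_t^xh_1\Big)^nh_2(t)\dd t\le C_n\|G_x^ne_2\|^2
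 =C_n\Sigma_n\big(w_{12}(x,\cdot),w_{22}(x,\cdot)\big).
\]
\end{lemma}
\begin{proof}
We may replace $H$ on $(x,\sigma)$ by $\diag(0,\tr H)$. Then $G=G_x$, and the left-hand side equals $\int_a^\sigma(m_1m_2)^nh_2$. Put $B:=w_{12}(x,\cdot)$, $D:=w_{22}(x,\cdot)$ and $\phi^z:=D(z)y^1-B(z)y^2$, so that $\phi^z=e_1$ on $[x,\sigma)$. The non-zero eigenvalues of $G$ are the numbers $1/\lambda$ with $D(\lambda)=0$. They are simple with eigenfunctions $\phi^\lambda$, and \eqref{green} gives
\begin{equation}\label{four}
 \|\phi^\lambda\|^2=|B(\lambda)D'(\lambda)|,\qquad
 \big(\mathbf 1_{[a,t]}e_2,\phi^\lambda\big)=-\frac{\phi^\lambda_1(t)}\lambda .
\end{equation}
Taking $t=x$ we obtain $\|G_x^ne_2\|^2=\Sigma_n(B,D)$.

Let $n=1$ and $m_3(t):=\int_t^xh_3$. Then $G_xe_2=-(m_2,m_3)^T$, and integration by parts shows that
\begin{equation}\label{n1}
 \|G_xe_2\|^2=\int_a^xm_2^2h_1+2\int_a^xm_3^2h_2\ge\int_a^xm_2^2h_1=2\int_a^xm_1m_2h_2 .
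\end{equation}

Now let $n\ge2$ and $\delta:=1/(4n)$; constants will depend only on $n$. Call $k$ \emph{good} if $\beta_k>0$ and $\beta_j\le2^{-\delta(j-k)}\beta_k$ for all $j\ge k$. Note that $\beta_j=0$ for large $j$. If $\beta_i>0$, then an index $k$ that maximises $2^{\delta j}\beta_j$ over $j\ge i$ is good, and $2^i\beta_i^{2n}\le2^{-(k-i)/2}\,2^k\beta_k^{2n}$. Hence
\begin{equation}\label{good}
 \int_a^\sigma(m_1m_2)^nh_2\le2^n\sum_i2^i\beta_i^{2n}\le2^{n+2}\sum_{k\text{ good}}2^k\beta_k^{2n}.
\end{equation}
Fix a good $k$. Define a non-decreasing function $\kappa$ on $[t_k,\sigma)$ by $\kappa:=2^{j+\delta(j-k)}/\beta_k$ on $I_j$. By \eqref{dy} we have $\int_{t_k}^\sigma(h_2/\kappa+\kappa h_1)\le C\beta_k$. By \eqref{cs} and \eqref{ptw}, the bounded function $\Phi:=|\phi_1^\lambda|+\kappa|\phi_2^\lambda|$ satisfies
\[
 \Phi(t)\le1+2|\lambda|\int_t^\sigma\Big(\frac{h_2}\kappa+\kappa h_1\Big)\Phi .
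\]
Gronwall's lemma yields $|\phi^\lambda_1(t_k)|\le C$ whenever $|\lambda|\beta_k\le\sqrt2$.

Let $f:=\mathbf 1_{[a,t_k]}e_2$. Then $\|f\|^2=2^k$. Since $Gf=-2^ke_1$ on $(t_k,\sigma)$, we have $\|Gf\|^2\ge2^k\beta_k^2$. The eigenvalues $1/\lambda$ with $|\lambda|\beta_k>\sqrt2$ contribute at most $2^{k-1}\beta_k^2$ to $\|Gf\|^2$. So \eqref{four} implies
\[
 2^{k-1}\beta_k^2\le C\sum_{\substack{D(\lambda)=0\\|\lambda|\beta_k\le\sqrt2}}\frac1{\lambda^4|B(\lambda)D'(\lambda)|}.
\]
Multiply by $\beta_k^{2n-2}$ and sum over all good $k$. The values of $\beta_k$ at different good indices differ at least by the factor $2^\delta$. Hence the sum of $\beta_k^{2n-2}$ over the good $k$ with $|\lambda|\beta_k\le\sqrt2$ is at most $C\lambda^{2-2n}$. Together with \eqref{good} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{delta}]
By Lemma~\ref{upper}, (c) implies (a), \cD\ and \cHS. Three steps remain.

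\medskip\noindent$\triangleright$ \emph{\textup{(a)} implies \cD.}
Set $P(t,z):=\sum_{j=0}^nz^jv_j(t)$, so that $P'=zJHP-z^{n+1}JHv_n$. For non-real $z$ choose $f\in L^2(H)$ with $f'=JH(zf+z^{n+1}v_n)$. After adding a multiple of $y^1-q_Hy^2$ to $f$, the solution $P+f$ is a multiple of $y^2$. Since $v_0\notin L^2(H)$, we have $P(\cdot,z)\in L^2(H)$ for only finitely many $z$. For all other non-real $z$ it follows that
\[
 y^2(\cdot,z)\in L^2(H)+\operatorname{span}\{v_0,\dots,v_{n-1}\},\qquad y^2(\cdot,z)\notin L^2(H).
\]
Hence there are $0<\eta_1<\dots<\eta_k$ with $k\ge2$ such that $y^2(\cdot,i\eta_k)$ is, modulo $L^2(H)$, a linear combination of the $y^2(\cdot,i\eta_l)$, $l<k$. By \eqref{norm} and Hadamard's theorem,
\[
 \Psi_x(\eta):=\eta^2\int_a^x|y^2(t,i\eta)|_H^2\dd t
 =\prod_{w_{22}(x,\lambda)=0}\Big(1+\frac{\eta^2}{\lambda^2}\Big)\cdot
 \eta\IM\Big(-\frac{w_{21}(x,i\eta)}{w_{22}(x,i\eta)}\Big),
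\]
and both factors are non-decreasing in $\eta$. The linear relation therefore gives $\Psi_x(\eta_k)\le C\Psi_x(\eta_{k-1})$ for $x$ close to $\sigma$, and thus
\[
 \prod_{w_{22}(x,\lambda)=0}\frac{\lambda^2+\eta_k^2}{\lambda^2+\eta_{k-1}^2}\le C .
\]
So the number of poles of $W(x,\cdot)\star0$ in any bounded interval stays bounded as $x\to\sigma$. The measures in the Herglotz representations of these functions converge vaguely to that of $q_H$. Hence $q_H$ is meromorphic in $\C$, and \cD\ holds.

\medskip\noindent$\triangleright$ \emph{\textup{(a)} implies \textup{(b)}.}
Now $G$ is compact. Let $\Lambda$ be the set of reciprocals of its non-zero eigenvalues. Subtracting $\sum_{l=1}^jv_l(a)_1\,G^{j-l}e_1$ from $v_j$, we may assume that $v_j(a)_1=0$ for all $j$. For $z\notin\Lambda$ we then have
\[
 P(\cdot,z)+z^{n+1}G(1-zG)^{-1}v_n=c(z)\,y^2(\cdot,z),\qquad
 c(z):=P_2(a,z)-z^{n+1}\big((1-zG)^{-1}v_n,e_1\big),
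\]
because both sides solve \eqref{cs} and agree at $a$. The function $c$ is meromorphic with $c(0)=1$. It is of bounded type, since $z((1-zG)^{-1}u,u)\in\mathcal N_0$ for all $u\in L^2(H)$. From $|(Gu)_2(x)|\le m_1(x)^{1/2}\|u\|$ we see that
\[
 c(z)w_{22}(x,z)-P_2(x,z)\to0\qquad\text{locally uniformly on }\C\setminus\Lambda .
\]
Let $\ell_x\ge1$ be the largest modulus of a coefficient of $P_2(x,\cdot)$. Along some sequence $x\to\sigma$ the polynomials $P_2(x,\cdot)/\ell_x$ converge to a polynomial $\pi\ne0$. Take a regulariser from Theorem~\ref{reg}. Along this sequence $e^{A(x,\cdot)}/\ell_x$ converges to $E:=\pi/(cU_{22})$ off a discrete set, and hence everywhere. By Hurwitz's theorem the real entire function $E$ has no zeros. Therefore $D:=EU_{22}=\pi/c$ and $B:=EU_{12}=q_HD$ belong to $\mathcal C$, have no common zeros, and $B(0)=0$.

By \eqref{res} we have $q_H(z)=z((1-zG)^{-1}e_1,e_1)$. Let $D(\lambda)=0$, and let $\Pi_\lambda$ be the spectral projection of $G$ at $1/\lambda$. The residues of $q_H=B/D$ and $c=\pi/D$ at $\lambda$ satisfy
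\[
 \Big|\frac{B(\lambda)}{D'(\lambda)}\Big|=\lambda^2\|\Pi_\lambda e_1\|^2,\qquad
 \Big|\frac{\pi(\lambda)}{D'(\lambda)}\Big|\le|\lambda|^{n+2}\|\Pi_\lambda v_n\|\,\|\Pi_\lambda e_1\| .
\]
Thus $|\pi(\lambda)|^2/(\lambda^{2n+2}|B(\lambda)D'(\lambda)|)\le\|\Pi_\lambda v_n\|^2$. As $|\pi|$ is bounded from below near $\infty$, we obtain $\Sigma_n(B,D)<\infty$.

\medskip\noindent$\triangleright$ \emph{\textup{(b)} implies \textup{(c)}.}
We may assume that $H$ lives on $[0,\infty)$ with $\tr H=1$, that $D(0)=1$, and that $B\ne0$, since otherwise $h_1=0$. The zeros of $B$ and $D$ are real and simple and interlace. Let $\nu$ run through the zeros of $BD$. For a compact interval $K\ni0$ let $s_K$ be the principal value of $\sum_{\nu\notin K}1/\nu$. We claim that for every $\varrho>0$ there is $K\supseteq[-\varrho,\varrho]$ with
\begin{equation}\label{sK}
 -\lambda s_K\le1\qquad\text{for all }\lambda\in K .
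\end{equation}
Start with $K=[-\varrho,\varrho]$. If $s_K=0$, we are done; by symmetry assume that $s_K>0$. Move the right endpoint to the right. If $s_K$ becomes non-positive, and does so first for $K=[-\varrho,\nu]$, then $-1/\nu<s_K\le0$ and \eqref{sK} holds. Otherwise $\sum_{\nu>0}1/\nu<\infty$, so the principal value converges absolutely, and the positive numbers $s_K$ tend to $\sum_{\nu<-\varrho}1/\nu\le0$. Then $s_K\to0$, and \eqref{sK} holds as soon as $s_K\le1/\varrho$.

Let $B_K$ and $D_K$ be the polynomials obtained from the product representations of $B$ and $D$ by keeping only the zeros in $K$. The function $q_K:=B_K/D_K$ has interlacing zeros and poles and $q_K'(0)=q_H'(0)>0$, so $q_K\in\mathcal N_0$. For $|z|\le\varrho/2$,
\[
 \log\frac{q_H(z)}{q_K(z)}=-z\sum_{\nu\notin K}\frac{\pm1}\nu+O\Big(|z|^2\sum_{\nu\notin K}\frac1{\nu^2}\Big),
\]
with signs that alternate on each half-line. Hence $q_K\to q_H$ as $\varrho\to\infty$. At a zero $\lambda$ of $D_K$ all factors $1-\lambda/\nu$ with $\nu\notin K$ are positive, and so, with the product understood as a principal value,
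\[
 \frac{B(\lambda)D'(\lambda)}{B_K(\lambda)D_K'(\lambda)}=\prod_{\nu\notin K}\Big(1-\frac\lambda\nu\Big)\le e^{-\lambda s_K}\le e .
\]
Thus $\Sigma_n(B_K,D_K)\le e\,\Sigma_n(B,D)$.

Let $H^K$ be the trace-normalised Hamiltonian with Weyl coefficient $q_K$. It has finitely many constant pieces and satisfies \cI\ by Lemma~\ref{mero}, so $h_1^K=h_3^K=0$ on the last piece. There the second column of its fundamental solution does not depend on $x$. It consists of coprime polynomials with quotient $q_K$, and hence equals $(B_K,D_K)^T$. Lemma~\ref{lower} gives, for every $x>0$,
\[
 \int_0^x\Big(m_2^K(t)\int_t^xh_1^K\Big)^n\dd m_2^K(t)\le e\,C_n\Sigma_n(B,D).
\]
As $\varrho\to\infty$, the primitives of $H^K$ converge to that of $H$ uniformly on $[0,x]$. So the same bound holds for $H$, and (c) follows by letting $x\to\infty$.
\end{proof}

\subsection{Regularisation by Taylor polynomials}

When $\Delta(H)$ is finite there is a much simpler regulariser than \eqref{AQ}. It involves only the values of $H$ on $[a,x]$.

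\begin{proposition}\label{taylor}
Let $\Delta(H)\le n<\infty$. Then
\begin{equation}\label{TR}
 A:=0,\qquad Q(x,\cdot):=-T_{2n}\Big[\frac{w_{21}(x,\cdot)}{w_{22}(x,\cdot)}\Big]
\end{equation}
is a regulariser. For it we have $U_{22}\in\mathcal C$ and $|U_{21}(z)/U_{22}(z)|\le C|z|^{2n+2}/|\IM z|$. If $f$ solves \eqref{cs} and $\gamma:=\lim_{x\to\sigma}f_2(x)$, then the first component of $\Gamma(z)f$ equals
\begin{equation}\label{LWbv}
 \lim_{x\to\sigma}\sum_{k=0}^nz^k\w_k(x)^TJ\Big(f(x)-\gamma\sum_{j=n+1}^{2n-k}z^j\w_j(x)\Big).
\end{equation}
\end{proposition}
\begin{proof}
Condition (c) holds by Theorem~\ref{delta}. Put $\omega(z):=\sum_{k=0}^nz^k\w_k(a)_2$. By \eqref{res} and Lemma~\ref{upper} we have, locally uniformly on $\C\setminus\Lambda$, that $w_{12}/w_{22}\to q_H$ and
\begin{align*}
 \frac1{w_{22}}&\to c(z):=\omega(z)-z^{n+1}\big((1-zG)^{-1}\w_n,e_1\big),\\
 \frac{w_{21}}{w_{22}}+Q&=-z^{2n+1}\big((1-zG_x)^{-1}G_x^ne_2,G_x^ne_2\big)
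 \to\mu(z):=-z^{2n+1}\big((1-zG)^{-1}\w_n,\w_n\big).
\end{align*}
Since $c(0)=1$ and $\det WL=1$, all entries of $WL$ converge off a discrete set, and hence on $\C$. We get $U_{22}=1/c\in\mathcal C$ and $U_{21}/U_{22}=\mu$. The estimate follows from $\|(1-zG)^{-1}\|\le|z|/|\IM z|$.

Differentiate the expression under the limit in \eqref{LWbv} using \eqref{green}. The sums telescope, and one finds, as in \cite[Lemma~4.8]{LW}, that this expression equals
\[
 \omega(z)f_1(a)-z^{n+1}\int_a^x\w_n^TH\Big(f-\gamma\sum_{l=0}^{n-1}z^l\w_l\Big).
\]
For $z\notin\Lambda$ the solutions
\[
 y^1-q_Hy^2=(1-zG)^{-1}e_1,\qquad c\,y^2=\sum_{l=0}^{n-1}z^l\w_l+z^n(1-zG)^{-1}\w_n
\]
form a basis, and their values under $\Gamma(z)$ are $(c,0)^T$ and $(\mu,1)^T$. For them the preceding expression tends to $c$ and $\mu$ respectively, locally uniformly on $\C\setminus\Lambda$. This proves the last assertion for $z\notin\Lambda$. For $f=y^1,y^2$ the expression is entire in $z$, so the assertion extends to all $z$.
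\end{proof}

\section{Continuation across the singularity}

\subsection{The factorisation theorem}

Let $H_-\in\Hcp(s_-,\sigma)$ and $H_+\in\Hpc(\sigma,s_+)$ be arbitrary, and let $H$ be the function composed of them. Let $W_\pm$ be the solutions of \eqref{mat} with $W_\pm(s_\pm,z)=I$, and let $q_\pm:=q_{H_\pm}$. A \emph{rotation} of $H$ is a Hamiltonian $O^THO$ with a constant $O\in\mathrm{SO}(2)$. It transforms solutions $W$ of \eqref{mat} into $O^TWO$.

\begin{definition}
A \emph{continuation} for $H$ is a solution $W$ of \eqref{mat} on $[s_-,\sigma)\cup(\sigma,s_+]$ such that
\begin{enumerate}
\item $W(s_-,z)=I$, and $W(t,\cdot)\in\mathcal M$ for all $t$;
\item for $z\in\C\setminus\R$ and $c\in\C^2$, the function $W(\cdot,z)^Tc$ belongs to $L^2(H_-)$ if and only if it belongs to $L^2(H_+)$.
\end{enumerate}
We call $M:=W(s_+,\cdot)$ its \emph{monodromy matrix}.
\end{definition}

We have $W=W_-$ to the left of $\sigma$ and $W=MW_+$ to the right. By \S\ref{weyl}, condition (ii) says that $W(t,z)\star0$ has the same limit on both sides of $\sigma$, that is,
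\begin{equation}\label{match}
 M\star(-q_+)=q_- .
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
A continuation for $H$ exists if and only if some rotation of $H$ satisfies \cI\ and \cD\ on both sides of $\sigma$. If $H$ itself satisfies these conditions, the following statements hold.
\begin{enumerate}
\item Choose any regularisers for $H_\pm$, with limits $U^\pm$. Then
\begin{equation}\label{fact}
 W(t,z)=U^-(z)\begin{pmatrix}e^{g(z)}&0\\p(z)&e^{-g(z)}\end{pmatrix}U^+(z)^{-1}W_+(t,z),\qquad t\in(\sigma,s_+],
\end{equation}
establishes a bijection between the continuations and the pairs $(g,p)$ of real entire functions with $g(0)=p(0)=0$.
\item There is a continuation with $W(t,\cdot)\in\Mfin$ for some $t>\sigma$ if and only if
\begin{equation}\label{int}
 \int_{s_-}^{s_+}(m_1m_2)^nh_2<\infty
\end{equation}
for some $n\ge1$.
\item Assume \eqref{int} and use the regularisers \eqref{TR}. If $g=0$ and $p$ is a polynomial, then $W(t,\cdot)\in\Mfin$ for all $t>\sigma$. For every other pair $(g,p)$ this holds for no $t>\sigma$.
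\end{enumerate}
\end{theorem}

\begin{remark}
Let $R$ be the triangular matrix in \eqref{fact}.
\begin{enumerate}
\item The formula says that the transposed rows $f$ of $W$ satisfy the interface condition $\Gamma^+(z)f=R(z)^T\Gamma^-(z)f$.
\item One may replace $W_+$ by any invertible solution $V$ of \eqref{mat} on $(\sigma,s_+]$ if $U^+$ is replaced by $\lim VL^+$.
\item By the definition of $U^\pm$ we have, locally uniformly in $z$,
\begin{equation}\label{limit}
 W(t)=\lim_{x\uparrow\sigma,\ y\downarrow\sigma}W_-(x)\cdot L^-(x)\,R\,L^+(y)^{-1}\cdot W_+(y)^{-1}W_+(t).
\end{equation}
The outer factors are the ordinary monodromy matrices of $H$ on $[s_-,x]$ and $[y,t]$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We proceed in four steps.

\medskip\noindent$\triangleright$ \emph{Necessity of \cI\ and \cD.}
Let $M\in\mathcal M$ satisfy \eqref{match}. Let $z=\lambda+i\eta$ with $\lambda$ in a compact interval and $\eta\downarrow0$. The matrix $M(\lambda)^{-1}M(z)=I+O(\eta)$ moves every point of the Riemann sphere by $O(\eta)$ in the chordal metric. It maps the point $-q_+(z)$ of the closed lower half-plane to $M(\lambda)^{-1}\star q_-(z)$, which lies in the closed upper half-plane because $M(\lambda)\in\mathrm{SL}(2,\R)$. So $q_+(z)$ has chordal distance $O(\eta)$ from $\R\cup\{\infty\}$.

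Hence the modulus of $(q_+-i)/(q_++i)$ tends to $1$ locally uniformly along $\R$, and by the reflection principle this function continues analytically across $\R$. Thus $q_+$ is meromorphic in $\C$ or identically $\infty$. By \eqref{match} the same is true for $q_-$, and $q_-(0)=-q_+(0)\in\R\cup\{\infty\}$. A rotation replaces $q_-$ and $-q_+$ by $O^T\star q_-$ and $O^T\star(-q_+)$, so we can achieve $q_\pm(0)=0$. Now apply Lemma~\ref{mero}.

\medskip\noindent$\triangleright$ \emph{Sufficiency and \textup{(i)}.}
Regularisers exist by Theorem~\ref{reg}, and $U^-\star0=q_-$, $U^+\star0=-q_+$. So $M\in\mathcal M$ satisfies \eqref{match} if and only if $R:=(U^-)^{-1}MU^+\in\mathcal M$ satisfies $R\star0=0$, that is, $R_{12}=0$. In this case $R_{11}R_{22}=1$, and hence $R_{11}=e^g$ with a unique real entire $g$ vanishing at $0$.

\medskip\noindent$\triangleright$ \emph{Necessity in \textup{(ii)}.}
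Let $W(t,\cdot)\in\Mfin$ for some $t>\sigma$. Then $M\in\Mfin$, since $W(t,\cdot)^{-1}M\in\mathcal M_0$. Write $M=XY^{-1}$ with $X:=U^-R$ and $Y:=U^+$. Denote the second columns of $X$ and $Y$ by $(B_-,D_-)^T$ and $(B_+,D_+)^T$, so that $q_\pm=\mp B_\pm/D_\pm$. Consider
\[
 F:=-\frac{X_{21}}{D_-}+\frac{Y_{21}}{D_+}=-\frac{M_{21}}{D_-D_+}.
\]
We have $\det X=\det Y=1$, and the residues of $q_\pm$ are negative. So at a zero $\lambda$ of $D_\pm$ the corresponding summand has a simple pole with residue $-1/|B_\pm(\lambda)D_\pm'(\lambda)|$. No cancellation occurs, and the poles of $F$ are exactly the zeros of $D_-D_+$.

If $F=0$, then $q_\pm$ are entire, hence linear, and Theorem~\ref{delta}\,(b) holds on both sides with $D=1$. Let $F\ne0$. From $MY=X$ and $Y=M^{-1}X$ we obtain
\begin{equation}\label{two}
 \frac{M_{11}}{M_{21}}-q_-=-\frac1{FD_-^2},\qquad\frac{M_{22}}{M_{21}}-q_+=-\frac1{FD_+^2}.
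\end{equation}
At a zero of $F$ the function $D_-$ does not vanish, so the generalised Nevanlinna function $M_{11}/M_{21}$ has a pole of the same order there. By \S\ref{classes}, all but finitely many zeros of $F$ are real and simple with $F'>0$. Outside a bounded interval, $F$ therefore changes its sign from $-$ to $+$ at each zero and from $+$ to $-$ at each pole. So, with finitely many exceptions, the poles $a_k$ and the zeros $b_k$ can be paired into disjoint intervals $[a_k,b_k]$ not containing $0$. The product
\[
 F_0(z):=\prod_k\frac{1-z/b_k}{1-z/a_k}
\]
converges. It belongs to $\mathcal N_0$, since its argument at $z$ is the sum of the angles under which these intervals are seen from $z$. As $F/F_0$ has finitely many zeros and poles,
\begin{equation}\label{Ffac}
 F=e^{2h}\rho F_0
\end{equation}
with a real rational function $\rho$ and a real entire function $h$, $h(0)=0$.

By \eqref{two}, the functions $(e^hD_\pm)^2$ are of bounded type. Hence $e^hD_\pm\in\mathcal C$, and $e^hB_\pm=\mp q_\pm e^hD_\pm\in\mathcal C$. Choose $n\ge1$ with $\rho(z)=O(|z|^{2n})$ at $\infty$. Since $F_0\in\mathcal N_0$, the residues of $e^{-2h}F=\rho F_0$ are summable with the weight $\lambda^{-2n-2}$. This means that
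\[
 \Sigma_n(e^hB_-,e^hD_-)+\Sigma_n(e^hB_+,e^hD_+)<\infty ,
\]
and Theorem~\ref{delta} gives \eqref{int}.

\medskip\noindent$\triangleright$ \emph{Statement \textup{(iii)} and sufficiency in \textup{(ii)}.}
If $g=0$ and $p$ is a polynomial, the middle factor in \eqref{limit} is $\bigl(\begin{smallmatrix}1&0\\P&1\end{smallmatrix}\bigr)$ with $P=Q^-(x,\cdot)+p-Q^+(y,\cdot)$. So the kernel of $W(t,\cdot)$ has at most $\max\{2n,\deg p\}$ negative squares.

Conversely, let $W(t,\cdot)\in\Mfin$ for some $t>\sigma$, and apply the previous step with the regularisers \eqref{TR}. Then $D_-=e^{-g}U^-_{22}$ and $D_+=U^+_{22}$, where $U^\pm_{22}\in\mathcal C$. If $F\ne0$, it follows that $e^h$ and $e^{h-g}$ belong to $\mathcal C$, so $h=g=0$. If $F=0$, then $M_{21}=0$ and $(D_+/D_-)^2=M_{11}/M_{22}=M\star1-M\star0$ is of bounded type, so again $g=0$. In both cases
\[
 p=-F-\frac{U^-_{21}}{U^-_{22}}+\frac{U^+_{21}}{U^+_{22}},\qquad\text{where }F=0\text{ or }F=\rho F_0 .
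\]
By Proposition~\ref{taylor} there is $k$ with $|p(z)|\le C|z|^k/|\IM z|$ for large $|z|$. On the circle $|z|=\varrho$ we have $|z^2-\varrho^2|=2\varrho|\IM z|$. The maximum principle, applied to $(z^2-\varrho^2)p(z)$, gives $|p(z)|\le3C\varrho^{k-1}$ for $|z|\le\varrho/2$. Thus $p$ is a polynomial.
\end{proof}

The next corollary identifies the setting of \cite{LW} inside Theorem~\ref{main}. It describes the maximal chains $W_{\mathfrak h}$ of elementary indefinite Hamiltonians $\mathfrak h$ of kind (A), see \cite[\S3.1]{LW}, without reference to an operator model.

\begin{corollary}\label{ident}
Assume that $H_\pm$ satisfy \cI, and that on at least one side no indivisible interval has $\sigma$ as an endpoint. Then $H$ is the Hamiltonian function of an elementary indefinite Hamiltonian $\mathfrak h$ of kind \textup{(A)} if and only if \eqref{int} holds for some $n$. The chains $W_{\mathfrak h}$ arising in this way are exactly the continuations whose monodromy matrix lies in $\Mfin$.
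\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{delta}. If \eqref{int} fails for all $n$, both families are empty. Otherwise let $n:=\max\{\Delta(H_-),\Delta(H_+)\}$. By the uniqueness statement in \cite[Lemma~2.15]{LW}, our functions $\w_j$ are those used there; on the right of $\sigma$ they are $-S\tilde\w_j(-t)$, where $\tilde\w_j$ belongs to the mirror image. So, by \eqref{LWbv}, the boundary values given by \eqref{TR} are those of \cite[Theorem~4.2]{LW}. Now \cite[Theorem~4.12]{LW} states that $W_{\mathfrak h}$ is given by \eqref{fact} with $g=0$ and with the polynomial $p$ from \cite[Definition~4.1]{LW}. When the discrete parameters of $\mathfrak h$ vary, $p$ runs through all real polynomials vanishing at $0$. It remains to apply Theorem~\ref{main}\,(iii).
\end{proof}

\subsection{The degree of the counterterms}

We have constructed regularisers with $\deg Q\le2\Delta(H)$ and with $\deg Q\le1+\log m$. The first bound is sharp up to one, and the second is sharp in its order of growth.

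\begin{corollary}\label{deg}
\begin{enumerate}
\item Every regulariser for a Hamiltonian $H\in\Hcp(a,\sigma)$ satisfies
\[
 \liminf_{x\to\sigma}\deg Q(x,\cdot)\ge2\Delta(H)-1 .
\]
In particular, bounded degree is possible if and only if $\Delta(H)<\infty$.
\item Let $d\colon[1,\infty)\to[1,\infty)$ with $d(s)=o(\log s)$. Then there is a Hamiltonian with \cI\ and \cD\ such that every regulariser satisfies $\deg Q(x,\cdot)>d(m(x))$ for $x$ close to $\sigma$.
\end{enumerate}
\end{corollary}
\begin{proof}
For any regulariser, $w_{22}(w_{21}+Qw_{22})\to U_{22}U_{21}$. By \eqref{res}, the coefficient of $z^{2n+1}$ in $w_{21}/w_{22}$ is $-\|G_x^ne_2\|^2$. For a small $\varrho>0$ and $x$ close to $\sigma$, Cauchy's estimate for $w_{21}/w_{22}+Q$ therefore gives
\begin{equation}\label{cauchy}
 \|G_x^ne_2\|^2\le C\varrho^{-2n}\sup_{|z|\le\varrho}|w_{22}(x,z)|^{-2}\qquad\text{whenever }2n+1>\deg Q(x,\cdot).
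\end{equation}

(i) Let $\deg Q(x,\cdot)\le d$ along a sequence $x\to\sigma$. We may assume that $\sigma$ is finite, and attach the mirror image of $H$ on the right of $\sigma$. The continuation with $g=p=0$ has the monodromy matrix
\[
 USU^{-1}S=\lim_{x\to\sigma}W(x)\begin{pmatrix}1&0\\2Q(x)&1\end{pmatrix}SW(x)^{-1}S ,
\]
which lies in $\Mfin$. So $\Delta(H)<\infty$ by Theorems~\ref{main}\,(ii) and~\ref{delta}. By Proposition~\ref{taylor} the supremum in \eqref{cauchy} stays bounded. Hence $\|G_x^ne_2\|$ is bounded along the sequence if $2n+1>d$. This is impossible for $n=0$, and for $n\ge1$ it implies $n\ge\Delta(H)$ by Lemma~\ref{lower} and \eqref{Dform}. Thus $2(\Delta(H)-1)+1\le d$.

(ii) Let $H(t):=\diag(\delta(t)(1+t)^{-2},1)$ on $[0,\infty)$, where $\delta>0$ decreases to $0$ so slowly that $d(1+x)\log(1/\delta(x))=o(\log x)$. Then $m(x)=1+x$ and $m_1m\le\delta$, so \cI\ and \cD\ hold. By \eqref{n1} we have $\|G_xe_2\|^2\ge x\delta(x)/2$ for large $x$, and Jensen's inequality gives $\|G_x^ne_2\|^2\ge x(\delta(x)/2)^n$. Suppose that $\deg Q(x,\cdot)\le d(m(x))$, and set $n:=\lceil d(m(x))\rceil$. Then \eqref{cauchy} and Remark~\ref{w22} imply
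\[
 \tfrac12\log x\le C+n\log\frac2{\varrho^2\delta(x)}=o(\log x),
\]
which is false for large $x$.
\end{proof}

\subsection{Two examples}

First let $\sigma=0$, $s_\pm=\pm\frac12$ and
\[
 h_1(t)=1,\qquad h_2(t)=|t|^{-\alpha}\big|\log|t|\big|^{-\gamma},\qquad\alpha>1,\ \gamma\in\R,
\]
with an arbitrary measurable $h_3$ subject to $h_3^2\le h_2$. Near $0$ the product $m_1m_2$ is comparable to $|t|^{2-\alpha}|\log|t||^{-\gamma}$. So continuations exist if and only if $\alpha<2$, or $\alpha=2$ and $\gamma>0$. In the second case none of them lies in $\Mfin$. For $\alpha<2$ and $\gamma=0$ we obtain
\[
 \Delta(H_\pm)=\Big\lfloor\frac1{2-\alpha}\Big\rfloor .
\]
For $h_3=0$ and non-integer $1/(2-\alpha)$ this is the value found in \cite{WW}.

Secondly, let $H(x)=\diag(e^{-x^2},e^{x^2})$ on $[0,\infty)$. Then $m_1m_2\sim1/(4x^2)$ and $m_2h_1\sim1/(2x)$, so \cD\ holds and \cHS\ fails. The second component of a solution satisfies $y''+2xy'+z^2y=0$. Hence $w_{22}(x,z)={}_1F_1(z^2/4;1/2;-x^2)$, and
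\[
 \lim_{x\to\infty}x^{z^2/2}\,w_{22}(x,z)=\frac{\sqrt\pi}{\Gamma(\frac12-\frac{z^2}4)},
\]
where $\Gamma$ is Euler's function. Thus even the limit of the second component of a solution, which needs no regularisation in the indefinite theory, does not exist in general, and the factor $e^{-A}$ is indispensable. Nevertheless, after a reparameterisation, Theorem~\ref{main} describes all continuations for $H$ joined to any Hamiltonian in $\Hpc$ with \cI\ and \cD.

\end{document}
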